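\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{enumerate}
\usepackage{float}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\floatstyle{ruled}
\newfloat{algorithm}{htbp}{loa}
\floatname{algorithm}{Algorithm}
\newenvironment{Steps}{\small\begin{enumerate}\setlength{\itemsep}{2pt}}{\end{enumerate}}
\newcommand{\Input}[1]{\par\noindent\textbf{Input:} #1}
\newcommand{\Output}[1]{\par\noindent\textbf{Output:} #1}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Hereditary biclique-Helly graphs: faster recognition and equivalence with girth testing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is hereditary biclique-Helly when the maximal bicliques of each of its induced subgraphs have the Helly property. Egu\'ia and Soulignac recognize these graphs in $O(n^2+\alpha m)$ time, where $n$, $m$, and $\alpha$ denote the number of vertices, the number of edges, and the arboricity. We give a deterministic algorithm that takes $O(\min\{n^2,\,n+m^{3/2}\})$ time and $O(n+m)$ space. It rests on a new characterization: when the edges are partitioned according to the least dominators of their endpoints, the graph is hereditary biclique-Helly exactly when every part has girth at least $7$. Under the Boolean matrix multiplication conjecture, no combinatorial algorithm improves the exponent $3/2$, even for $\alpha=2$. We also prove that recognition is equivalent to testing whether the girth is at least $7$, in the following sense. If one of the two problems is solvable in $O(n+m^\gamma)$ time, with $\gamma\ge 4/3$, then so is the other; the same holds for $O(m\log n+n^{2-\eps})$ time, with a possibly different $\eps>0$. Finally, we obtain better bounds for recognizing the $C_4$-dominated graphs with no triangles and for listing their maximal bicliques.

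\vspace*{3mm}\noindent\textbf{Keywords:} hereditary biclique-Helly graphs, girth, vertex domination, maximal bicliques, fine-grained complexity.
\end{abstract}

\section{Introduction}

Finitely many intervals of the real line that meet in pairs must all contain one point. This is the one-dimensional case of Helly's theorem~\cite{Helly}, and a family of sets is said to have the Helly property when its subfamilies behave in the same way. Imposing the property on the maximal cliques of a graph defines the clique-Helly graphs, and imposing it in every induced subgraph defines the hereditary clique-Helly graphs. Prisner characterized the latter by forbidden induced subgraphs~\cite{Prisner}, and Lin and Szwarcfiter recognized both classes in $O(m^2)$ time~\cite{LS}. The survey~\cite{DPS} covers these and many related problems.

Groshaus and Szwarcfiter introduced the corresponding classes for bicliques~\cite{GS07,GS08}. They described the hereditary biclique-Helly graphs by six forbidden induced subgraphs, which leads to recognition in $O(n^3m^2)$ time (see~\cite{DPS}). Egu\'ia and Soulignac~\cite{ES} restated this description in terms of vertex domination and lowered the time to $O(n^2+\alpha m)$, with linear space. As far as we know, theirs is the best bound to date. It is quadratic on the sparsest graphs and cubic on the densest ones. They asked whether their search for an induced $C_6$ can be done in $O(\alpha m)$ time.

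The class contains every graph of girth at least $7$. We call the problem of deciding whether a graph has girth at least $7$ the \emph{girth test}. The truncated breadth-first search of Itai and Rodeh solves it in $O(n^2)$ time~\cite{IR}. It is also solvable in $O(m^{3/2})$ time, by the work of Dahlgaard, Knudsen, and St\"ockel on even cycles~\cite{DKS} and by an algorithm of Roditty and Trabelsi~\cite{RT}. We know of no polynomial improvement on either bound. These algorithms depend on the sparsity of graphs without short cycles. A hereditary biclique-Helly graph, in contrast, can have $\Theta(n^2)$ edges and a great many cycles of lengths $4$ and $6$.

In this paper we show that these harmless cycles can all be removed at once. We partition the edges according to the least dominators of their endpoints, and prove that the graph is hereditary biclique-Helly if and only if every part has girth at least $7$. This yields recognition in
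\[
  O(\min\{n^2,\ n+m^{3/2}\})
\]
time and linear space, with a forbidden structure as output when the answer is negative. The bound is $O(n^{3/2})$ when $m=O(n)$, and it is linear when $m=\Theta(n^2)$. It improves on $n^2+\alpha m$ whenever $m=o(n^{4/3})$ or $n^2=o(\alpha m)$, and it is never worse.

We then ask whether one can do better. A standard subdivision argument shows that recognition is at least as hard as triangle detection, already for $\alpha=2$. Hence the exponent $3/2$ is conditionally optimal for combinatorial algorithms, and a positive answer to the question of Egu\'ia and Soulignac would detect triangles in linear time. For arbitrary algorithms, we reduce recognition to a single girth test on a graph with $O(n\log n)$ vertices and at most $m$ edges. The reduction takes
\[
  O\bigl(\min\{\alpha m,\ (nm)^{2/3},\ (m+n^{9/5})\log n\}\bigr)
\]
time, and there is a linear-time reduction in the other direction. Thus a polynomial improvement of our bound, in terms of $m$ or in terms of $n$, is possible exactly when it is possible for the girth test.

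Section~\ref{sec:prelim} fixes the terminology, and Section~\ref{sec:char} proves the characterization. Section~\ref{sec:rec} contains the recognition algorithm. In Section~\ref{sec:fast} we compute the least dominators faster, and in Section~\ref{sec:equiv} we use this to prove the equivalence with the girth test. Section~\ref{sec:bicliques} treats maximal bicliques and answers two further questions from~\cite{ES}. Section~\ref{sec:remarks} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}

All graphs are finite and simple. For a graph $G$ we write $n=|V(G)|$ and $m=|E(G)|$, and $N(v)$ and $d(v)$ denote the neighborhood and the degree of $v$. The \emph{arboricity} $\alpha$ is the least number of forests that cover $E(G)$. Cycles need not be induced, and a cycle is \emph{short} if its length is at most $6$. For sets $U,U'\subseteq V(G)$ that are equal or disjoint, $G[U,U']$ is the subgraph formed by the edges with one end in $U$ and the other in $U'$.

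A \emph{biclique} is a vertex set that induces a complete bipartite graph. A family of sets is \emph{Helly} if each of its pairwise intersecting subfamilies has a common element. A graph is \emph{hereditary biclique-Helly} if the maximal bicliques of each of its induced subgraphs form a Helly family.

Our algorithms are deterministic, and space is measured in machine words. Isolated vertices play no role and can be deleted in $O(n)$ time. So we assume that there are none, whence $n\le 2m$, except where a bound displays an additive term $n$. Scratch arrays are allocated once and are cleared in time proportional to their use.

Fix a total order $<$ on $V(G)$ in which degrees are nondecreasing, and sort every adjacency list by $<$. This takes linear time. Let $\bot$ be a symbol greater than all vertices, and put $\min\emptyset=\bot$. A vertex $v$ \emph{dominates} $u$ if $N(u)\subseteq N(v)$. Write
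\[
  u\prec v \quad\text{when}\quad u<v \text{ and } N(u)\subseteq N(v).
\]
This is a strict partial order, and the words \emph{comparable}, \emph{chain}, and \emph{antichain} for vertices refer to it. Two distinct vertices are comparable if and only if one dominates the other. In particular, adjacent vertices are incomparable. The \emph{least dominator} of $u$ is
\[
  \pi(u)=\min\{v \mid u\prec v\}.
\]

Following~\cite{ES}, a cycle is \emph{dominated} if two of its vertices are comparable, and $G$ is \emph{$C_4$-dominated} if all its $4$-cycles are dominated. We use two known results. Statements of~\cite{ES} are numbered as in the arXiv version.

\begin{theorem}[{\cite[Theorem 3.1]{ES}, based on \cite{GS08}}]\label{thm:ES}
  The hereditary biclique-Helly graphs are exactly the $C_4$-dominated graphs with no triangle, no induced $C_5$, and no induced $C_6$.
\end{theorem}

\begin{theorem}[\cite{CN}]\label{thm:CN}
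  Every graph satisfies $\alpha=O(\sqrt m)$ and $\sum_{uv\in E(G)}\min\{d(u),d(v)\}\le 2\alpha m$. A cycle of length at most $4$, if there is one, can be found in $O(\alpha m)$ time and $O(m)$ space.
\end{theorem}

\section{A characterization by girth}\label{sec:char}

We begin by putting the four obstructions of Theorem~\ref{thm:ES} into one form.

\begin{lemma}\label{lem:undom}
  A graph is hereditary biclique-Helly if and only if it has no undominated short cycle. It is $C_4$-dominated and triangle-free if and only if it has no undominated cycle of length at most $4$.
\end{lemma}

\begin{proof}
  Triangles and induced cycles of length at least $5$ are always undominated. Conversely, given an undominated cycle, a shortest cycle among its vertices is induced and undominated. Now apply Theorem~\ref{thm:ES}.
\end{proof}

\begin{lemma}\label{lem:local}
  Let $U$ and $U'$ be antichains, equal or disjoint. Every short cycle of $G[U,U']$ is undominated in $G$, or three of its vertices form a triangle of $G$.
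\end{lemma}

\begin{proof}
  Consecutive vertices of the cycle are adjacent, and vertices two steps apart lie in the same antichain. So only opposite vertices of a $6$-cycle $v_0,\dots,v_5$ can be comparable. If, say, $v_0\prec v_3$, then $v_1,v_2,v_3$ is a triangle.
\end{proof}

A \emph{parent map} is a function $p\colon V(G)\to V(G)\cup\{\bot\}$ such that $v\prec p(v)$ whenever $p(v)\ne\bot$. An example is $\pi$. We regard $p$ as a tree rooted at $\bot$, in which every node is an ancestor of itself. The \emph{classes} of $p$ are the sets $V_q=p^{-1}(q)$, and the members of $V_\bot$ are called \emph{roots}. The \emph{pieces} of $p$ are the nonempty subgraphs $G[V_q,V_r]$, one for each unordered pair $\{q,r\}$, with $q=r$ allowed. The pieces partition $E(G)$.

Let $G_p$ be the disjoint union of the pieces. It has $m$ edges and arboricity at most $\alpha$, and it can be built in $O(m)$ time by radix sorting the edges.

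The classes of $\pi$ are antichains, because $u\prec v$ implies $\pi(u)\le v<\pi(v)$.

Egu\'ia and Soulignac showed that an induced $C_6$ can be chosen so that three alternate vertices have the same image under a map similar to $\pi$~\cite[Lemma 5.1]{ES}. The next theorem develops this idea. It imposes such a condition on both sides of the cycle, and it handles all the obstructions together.

\begin{theorem}\label{thm:pieces}
  Let $G$ be any graph and $k\in\{4,6\}$.
  \begin{enumerate}[$(i)$]
    \item If $G$ has an undominated cycle of length at most $k$, then $G_p$ has a cycle of length at most $k$ for every parent map $p$.
    \item If $G_\pi$ has a cycle of length at most $k$, then $G$ has an undominated cycle of length at most $k$ among the vertices of that cycle.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Statement $(ii)$ follows from Lemma~\ref{lem:local}. For $(i)$, call two vertices \emph{unrelated} if neither is an ancestor of the other. Incomparable vertices are unrelated. Two unrelated vertices have distinct ancestors in a common class, namely two children of their lowest common ancestor. Moreover, if the ends of an edge are replaced by ancestors other than $\bot$, the result is again an edge. We distinguish three cases.
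  \begin{description}
    \item[Case 1:] $G$ has an odd cycle of length at most $k$. Replace each of its vertices by the root above it. This gives a closed walk of the same odd length in the piece $G[V_\bot,V_\bot]$, and such a walk contains a cycle.

    \item[Case 2:] $G$ has a cycle $v_0,v_1,v_2,v_3$ in which $v_0,v_2$ are unrelated and $v_1,v_3$ are unrelated. Replace $v_0,v_2$ by distinct ancestors in a common class, and do the same with $v_1,v_3$. This gives a $4$-cycle in a piece.

    \item[Case 3:] neither of the previous cases holds. Then $k=6$, $G$ is triangle-free, and it has an undominated cycle $v_0,\dots,v_5$. We claim that a common ancestor $q$ of $v_0$ and $v_2$ is also an ancestor of $v_4$. This is clear if $q=\bot$. Otherwise $q$ is adjacent to $v_3$ and $v_5$. The vertex $v_4$ is not an ancestor of $q$, since it is not an ancestor of $v_0$. So, if the claim failed, the cycle $q,v_3,v_4,v_5$ would fall under Case~2.

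    By the claim and symmetry, the three pairs from $\{v_0,v_2,v_4\}$ have the same lowest common ancestor. Hence these vertices have three distinct ancestors $w_0,w_2,w_4$ in one class. Likewise $v_1,v_3,v_5$ have three distinct ancestors $w_1,w_3,w_5$ in one class. Then $w_0,\dots,w_5$ is a closed walk in a piece. Its opposite vertices are distinct because $G$ is triangle-free, so it is a $6$-cycle.\qedhere
  \end{description}
\end{proof}

\begin{corollary}\label{cor:char}
  A graph $G$ is hereditary biclique-Helly if and only if $G_\pi$ has girth at least~$7$. It is $C_4$-dominated and triangle-free if and only if $G_\pi$ has girth at least $5$.
\end{corollary}

\section{Recognition of hereditary biclique-Helly graphs}\label{sec:rec}

Corollary~\ref{cor:char} leaves two tasks: to compute $\pi$, and to search $G_\pi$ for a short cycle. For the first task we may stop as soon as we meet an undominated $4$-cycle.

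Call $x$ a \emph{chain vertex} if $N(x)$ is a chain. Any other vertex $x$ has a \emph{fork}, that is, a pair of incomparable neighbors $a_x<b_x$. Once a fork is fixed, define
\[
  \nu(x)=\min\{y\in N(a_x)\cap N(b_x)\mid y>x\}.
\]
For $u\in N(x)$, let $s_x(u)=\min\{w\in N(x)\mid w>u\}$ be the successor of $u$ in $N(x)$.

\begin{lemma}\label{lem:pi}
  \begin{enumerate}[$(i)$]
    \item If $x$ is a chain vertex and $a=\min N(x)$, then the vertices that dominate $x$ (including $x$) are those of $N(a)$, and $\pi(x)=s_a(x)$.
    \item Let $x$ have a fork. If $\nu(x)=\bot$ or $x\prec\nu(x)$, then $\pi(x)=\nu(x)$. Otherwise $x,a_x,\nu(x),b_x$ is an undominated $4$-cycle.
  \end{enumerate}
\end{lemma}

\begin{proof}
  $(i)$ A vertex that dominates $x$ is adjacent to $a$. Conversely, every member of $N(x)$ dominates $a$, so a neighbor of $a$ is adjacent to all of $N(x)$.

  $(ii)$ Every $y\succ x$ lies in $N(a_x)\cap N(b_x)$, so $\nu(x)\le\pi(x)$. This gives the first assertion. In the remaining case, both pairs of opposite vertices of the cycle are incomparable.
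\end{proof}

These observations give Algorithm~\ref{alg:rec}. We implement its steps in the next three subsections.

\begin{algorithm}
  \caption{Recognition through the pieces of $\pi$.}\label{alg:rec}
  \Input{a graph $G$.}
  \Output{an undominated short cycle, or the message that there is none.}
  \begin{Steps}
    \item Find the chain vertices, and a fork of every other vertex.\label{st:forks}
    \item For each chain vertex $x$, set $p(x):=s_a(x)$, where $a=\min N(x)$.\label{st:chain}
    \item For each other vertex $x$, set $p(x):=\nu(x)$.\label{st:nu}
    \item If some $x$ with a fork has $p(x)\neq\bot$ and $x\not\prec p(x)$, output $x,a_x,p(x),b_x$ and halt.\label{st:check}
    \item If $G_p$ has a short cycle, output a shortest cycle of $G$ among its vertices and halt.\label{st:girth}
    \item Output ``$G$ is hereditary biclique-Helly''.
  \end{Steps}
\end{algorithm}

\subsection{A linear-time implementation of Steps~\ref{st:forks}, \ref{st:chain}, and~\ref{st:check}}

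Suppose that each vertex $u$ is assigned at most one vertex $w_u$. Then all the relations $u\prec w_u$ can be decided in $O(m)$ total time: for each $w$, mark $N(w)$ and scan $N(u)$ for every $u$ with $w_u=w$. This implements Step~\ref{st:check}, and it also checks whether a given function is a parent map. As in~\cite[Section 4]{ES}, we arrange that one such test per vertex is enough.

\begin{lemma}\label{lem:forks}
  In any graph, Steps~\ref{st:forks} and~\ref{st:chain} can be executed in $O(m)$ time.
\end{lemma}

\begin{proof}
  One traversal of the adjacency lists gives all the values $s_x(u)$, together with
  \[
    c(u)=\max\{s_x(u)\mid x\in N(u)\}.
  \]
  Suppose that $w=s_x(u)\neq\bot$ and $u\prec w$. Then $w\in N(x')$ for every $x'\in N(u)$, so $s_{x'}(u)\le w$ for all such $x'$. Hence $w=c(u)$. It follows that $u\prec s_x(u)$ holds if and only if $s_x(u)=c(u)$ and $u\prec c(u)$.

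  Decide $u\prec c(u)$ for every $u$ with $c(u)\ne\bot$. After that, any two consecutive members of an adjacency list can be compared in constant time. If all consecutive pairs of $N(x)$ are comparable, then $x$ is a chain vertex by transitivity. Otherwise one of these pairs is a fork.
\end{proof}

\subsection{An $O(\min\{n^2,\alpha m\})$ time implementation of Step~\ref{st:nu}}

\begin{lemma}\label{lem:nu}
  In any graph, all the values $\nu(x)$ can be computed in $O(\min\{n^2,\alpha m\})$ time and $O(m)$ space.
\end{lemma}

\begin{proof}
  Merging $N(a_x)$ with $N(b_x)$ takes $O(n)$ time for each $x$, which gives the first bound. For the second we use the traversal of Chiba and Nishizeki~\cite{CN}. Call $y$ a \emph{candidate} for $x$ if $y>x$ and $y\in N(a_x)\cap N(b_x)$. For each $x$ we store only the least candidate found so far.

  To find the candidates $y>b_x$, take each vertex $y$ in turn and mark $N(y)$. For each $b\in N(y)$ with $b<y$, scan $N(b)$ for the vertices $x<y$ such that $b_x=b$ and $a_x$ is marked.

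  To find the least candidate $y<b_x$, take each vertex $b$ in turn, starting with an empty array $\mathit{last}$. Visit the neighbors $y<b$ of $b$ in decreasing order. At $y$, if $b_y=b$ and $\mathit{last}[a_y]$ is defined, record it as a candidate for $y$. Then set $\mathit{last}[a]:=y$ for all $a\in N(y)$.

  In both passes, each edge causes one scan of the list of its smaller end. By Theorem~\ref{thm:CN} the total time is $O(\alpha m)$. Finally, $\sum_{uv\in E(G)}\min\{d(u),d(v)\}$ can be evaluated in linear time, so we can choose the cheaper method in advance.
\end{proof}

\subsection{An $O(\min\{n^2,m^{3/2}\})$ time implementation of Step~\ref{st:girth}}

A \emph{probe} from $v$ is a breadth-first search from $v$ that scans only the lists of the vertices at distance at most $2$, and stops at the first edge that is not in the search tree~\cite{IR}. If there is such an edge, the probe \emph{succeeds} and returns a short cycle. A probe from a vertex of a short cycle always succeeds, since every edge of that cycle has an end at distance at most $2$. The time of a probe is proportional to the number of vertices that it reaches. This number is at most the number of paths of length at most $3$ that start at $v$.

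\begin{lemma}\label{lem:n2}
  For every parent map $p$, a short cycle of $G_p$, if there is one, can be found in $O(n^2)$ time and $O(m)$ space.
\end{lemma}

\begin{proof}
  Consider a piece $G[V_q,V_r]$ with $|V_q|\le|V_r|$. Each of its cycles meets $V_q$, so it suffices to probe the piece from its vertices in $V_q$. This takes $O(|V_q||V_r|)$ time. The classes partition $V(G)$, so $\sum_{q,r}|V_q||V_r|=n^2$.
\end{proof}

The time bound in the next lemma is known~\cite{DKS,RT}. We include a short proof, which also shows that linear space suffices.

\begin{lemma}\label{lem:m32}
  In any graph with $m$ edges, a short cycle, if there is one, can be found in $O(m^{3/2})$ time and $O(m)$ space.
\end{lemma}

\begin{proof}
  Let $K=\lceil\sqrt m\,\rceil$. We stop as soon as a probe succeeds. First probe from each of the at most $2m/K$ vertices of degree greater than $K$, and then delete them. This takes $O(m^{3/2})$ time. From now on, degrees and neighborhoods refer to the remaining graph. It has $O(mK)$ paths of length at most $2$. Put
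  \[
    H=\Bigl\{z \Bigm| \sum_{y\in N(z)}d(y)>2K\Bigr\},\qquad
    g(u)=\sum_{w\in N(u)}\bigl|(N(w)\cap H)\setminus\{u\}\bigr|.
  \]
  Thus $g(u)$ counts the paths $u,w,z$ with $z\in H$. Both $H$ and $g$ are computed in linear time.

  Suppose that the probe from $u$ fails. Then the walks $u,w,z,y$ with $z\neq u$ and $y\ne w$ descend the search tree, so they end at distinct vertices $y$. For each path $u,w,z$ with $z\in H$, the degrees of the vertices $y\in N(z)\setminus\{w\}$ add up to more than $K$. Hence $g(u)\le 2m/K$. So, if $g(u)>2m/K$ for some $u$, one probe finds a short cycle.

  Otherwise, at most $\sum_u g(u)d(u)\le 4m^2/K$ paths of length $3$ start in $H$. We probe from every vertex of $H$, in $O(m^{3/2})$ total time, and delete $H$. In what is left, a vertex $z$ is the second vertex of at most $2Kd(z)$ paths of length $3$. Probing from all remaining vertices therefore takes $O(mK)$ time.
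\end{proof}

We can now state our improvement of the main theorem of~\cite{ES}.

\begin{theorem}\label{thm:main}
  Hereditary biclique-Helly graphs can be recognized in $O(\min\{n^2,\ n+m^{3/2}\})$ time and $O(n+m)$ space. If the input is not in the class, the algorithm returns a triangle, an undominated induced $C_4$, an induced $C_5$, or an induced $C_6$.
\end{theorem}

\begin{proof}
  Run Algorithm~\ref{alg:rec}. By Lemma~\ref{lem:pi}, either Step~\ref{st:check} outputs an undominated $4$-cycle or $p=\pi$. In the latter case the answer is correct by Theorem~\ref{thm:pieces} and Lemma~\ref{lem:undom}. The induced obstruction is extracted as in the proof of Lemma~\ref{lem:undom}. The bounds follow from Lemmas~\ref{lem:forks}--\ref{lem:m32}, since $\alpha m=O(m^{3/2})$.
\end{proof}

\section{Faster computation of the least dominators}\label{sec:fast}

A faster girth test would not by itself speed up Algorithm~\ref{alg:rec}, because Step~\ref{st:nu} may take as long as Step~\ref{st:girth}. This section removes that bottleneck. We first assume that $G$ is $C_4$-dominated, and we drop the assumption at the end. The common neighbors of two incomparable vertices then form a chain, which leads to the following problem on sets.

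\subsection{Smallest supersets in $2$-laminar families}

Let $\F$ be a family of distinct subsets of a set $X$, each with at least two elements. Call $\F$ \emph{$2$-laminar} if any two members that share two elements are nested. In such a family the proper supersets of a member $T$ form a chain under inclusion. We call the smallest of them, if there is one, the \emph{cover} of $T$, and denote it by $T^+$.

\begin{lemma}\label{lem:laminar}
  Let $\F$ be a $2$-laminar family on $X$, let $s\ge1$ be an integer, and put
  \[
    M=|X|+\sum_{T\in\F}|T|,\qquad \Sigma=\sum_{T\in\F,\ |T|\le s}|T|^2 .
  \]
  All covers can be computed in $O(M+\Sigma+|\F||X|/s)$ time and $O(M)$ space.
\end{lemma}

\begin{proof}
  By bucket sorting, order $\F$ by nonincreasing size and sort the elements of each member. Fix two elements $a_T,b_T$ of each member $T$. The proper supersets of $T$ are exactly the earlier members that contain both $a_T$ and $b_T$. Call $T$ \emph{small} if $|T|\le s$, and \emph{large} otherwise. We find separately the smallest small and the smallest large proper superset of each member. The cover is the smaller of those that exist.

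  \emph{Small supersets.} Only small members can have them. For each $b\in X$, start with an empty array $\mathit{last}$ and visit in order the small members that contain $b$. At $T$, if $b_T=b$, then $\mathit{last}[a_T]$ is the required superset, or is undefined if there is none. Next set $\mathit{last}[a]:=T$ for all $a\in T$. The total time is $O(M+\Sigma)$.

  \emph{Large supersets.} Visit all members in order, and keep the large members seen so far partitioned into \emph{towers}. A tower is a sequence in which each member is the cover of the next one, and its first member is its \emph{top}. For each $v\in X$ keep a list $L(v)$ with one entry for each tower whose top contains $v$, in order of creation. The entry points to the smallest member of that tower containing $v$.

  To process $T$, merge $L(a_T)$ with $L(b_T)$. In a tower that occurs in both lists, the smallest member containing $a_T$ and $b_T$ is the larger of the two members pointed to. The smallest of these, over all common towers, is the required superset.

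  If $T$ is large, we now know $T^+$. If $T^+$ exists and is the last member of its tower, append $T$ to that tower and redirect to $T$ the entries of the elements of $T$. Otherwise start a new tower with top $T$, and add an entry to $L(v)$ for each $v\in T$. To reach the entries quickly, each large member stores a pointer to the relevant entry with each of its elements. An appended member $T$ copies these pointers from $T^+$ by merging the two sets, in $O(|T^+|)$ time. A member is extended at most once, so all updates take $O(M)$ time.

  It remains to prove that $|L(v)|\le 2|X|/s$. The tops that contain $v$ form a forest under inclusion. To each node $T$ of this forest with at most one child, assign the set
  \[
    R(T)=\begin{cases} T\setminus\{v\} & \text{if $T$ has no child,}\\ T\setminus T' & \text{if $T'$ is the only child of $T$.}\end{cases}
  \]
  These sets are pairwise disjoint. Indeed, two nodes that are not nested share only $v$, and a node properly contained in $T$ is contained in a child of $T$.

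  Each set $R(T)$ has at least $s$ elements. This is clear if $T$ has no child. Otherwise $T'$ has a cover $Q\subseteq T$, and $Q$ is large. Since $T'$ started a tower, another large member $T''$ with cover $Q$ had already been appended after $Q$. The sets $T'$ and $T''$ have the same cover, so they are not nested and share at most one element. Hence $|R(T)|\ge|T''|-1\ge s$.

  So at most $|X|/s$ nodes have at most one child. The nodes with two or more children are no more numerous than the leaves, and the bound on $|L(v)|$ follows.
\end{proof}

We need two estimates for $\Sigma$. Clearly $\Sigma\le sM$. Also, two members of the same size $t$ have no pair of elements in common, so the members of size $t$ contribute at most $4\binom{|X|}{2}$ to $\Sigma$. Thus $\Sigma\le 2s|X|^2$. Taking the geometric mean with $\Sigma\le|\F|s^2$, we get
\begin{equation}\label{eq:sigma}
  \Sigma\le\min\bigl\{sM,\ \sqrt{2|\F|}\;s^{3/2}|X|\bigr\}.
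\end{equation}

\subsection{Extending $\pi$ from the vertices of high degree}

\begin{lemma}\label{lem:round}
  Let $G$ be $C_4$-dominated, let $W$ consist of its $h\ge1$ greatest vertices, and suppose that $\pi$ is known on $W$. Then $\pi(x)$ can be computed for all vertices $x$ with two incomparable neighbors in $W$, in
  \[
    O\bigl(m+\min\{\sqrt{nmh},\ n^{4/5}h\}\bigr)
  \]
  time and $O(m)$ space.
\end{lemma}

\begin{proof}
  Partition $W$ according to the value of $\pi$. Each part is an antichain. Let $a,b\in W$ be incomparable neighbors of $x$. In the tree $\pi$ they have distinct ancestors in a common class, and these ancestors lie in $W\cap N(x)$. Hence $x$ has two neighbors in one part.

  Fix a part $X$, and call $T(y)=N(y)\cap X$ the \emph{trace} of $y$. Let $\F$ be the family of distinct traces with at least two elements. Suppose that $y<z$ and that $T(y)$ and $T(z)$ share two elements. These elements are incomparable and form a $4$-cycle with $y$ and $z$. So $y\prec z$, and in particular $T(y)\subseteq T(z)$.

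  It follows that $\F$ is $2$-laminar. It also follows that, when $T(y)\in\F$, the vertices $z\succ y$ are those $z>y$ with $T(y)\subseteq T(z)$, and that their traces grow with $z$. Any vertex whose trace properly contains $T(y)$ is greater than $y$. Therefore $\pi(y)$ is the next vertex with the same trace as $y$, if there is one. Failing that, it is the least vertex with trace $T(y)^+$, or $\bot$ if $T(y)$ has no cover.

  The traces on $X$ can be listed, and equal traces grouped by lexicographic sorting, in $O(\sum_{v\in X}d(v))$ time. Apply Lemma~\ref{lem:laminar} to every part, with the same $s$. Each family has at most $n$ members, the sizes of the parts add up to $h$, and the values of $M$ add up to $O(m)$. By~\eqref{eq:sigma}, the total time is
  \[
    O\bigl(m+nh/s+\min\{sm,\ \sqrt n\,s^{3/2}h\}\bigr).
  \]
  The choices $s=\lceil\sqrt{nh/m}\,\rceil$ and $s=\lceil n^{1/5}\rceil$ give the two bounds.
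\end{proof}

Algorithm~\ref{alg:fast} applies this lemma to successive ranges of degrees. For a parameter $\Delta$ with $1\le\Delta\le n$, let $W_{-1}=V(G)$ and $W_j=\{v\mid d(v)>2^j\Delta\}$ for $j\ge0$. Let $J$ be the least index with $W_J=\emptyset$.

\begin{algorithm}
  \caption{Least dominators of a $C_4$-dominated graph.}\label{alg:fast}
  \Input{a $C_4$-dominated graph $G$ and a parameter $\Delta$.}
  \Output{the map $\pi$.}
  \begin{Steps}
    \item Find $\pi(x)$ for each chain vertex $x$, and a fork $a_x<b_x$ of every other vertex.
    \item For $j:=J,J-1,\dots,0$, treat the vertices $x\in W_{j-1}\setminus W_j$ that have a fork:
    \begin{enumerate}[(a)]
      \item For those with $a_x\notin W_j$, set $\pi(x):=\nu(x)$, found by scanning $N(a_x)$.
      \item For those with $a_x\in W_j$, obtain $\pi(x)$ from one application of Lemma~\ref{lem:round} with $W=W_j$.
    \end{enumerate}
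  \end{Steps}
\end{algorithm}

\subsection{Correctness and complexity of Algorithm~\ref{alg:fast}}

When round $j$ starts, $\pi$ is known on $W_j$. Step~2(a) is correct by Lemma~\ref{lem:pi}. In Step~2(b) we also have $b_x\in W_j$, so Lemma~\ref{lem:round} applies.

In Step~2(a), group the vertices by $b_x$ and mark each list $N(b_x)$ once per round. A vertex $x$ then costs $O(d(a_x))$ time, and $d(a_x)\le 2^j\Delta\le\max\{2d(x),\Delta\}$. So the algorithm uses $O(m)$ space, and its running time is
\begin{equation}\label{eq:time}
  O\Bigl(n\Delta+(J+1)m+\sum_{j=0}^{J}\min\bigl\{\sqrt{nm|W_j|},\ n^{4/5}|W_j|\bigr\}\Bigr).
\end{equation}
Here $J=O(1+\log(n/\Delta))$ and $|W_j|\le 2m/(2^j\Delta)$. Hence the second and third terms of~\eqref{eq:time} are $O(m\sqrt{n/\Delta})$, and the choice $\Delta=\lceil m^{2/3}n^{-1/3}\rceil$ gives $O((nm)^{2/3})$ time. Alternatively, $|W_j|\le n$ and the choice $\Delta=\lceil n^{4/5}\rceil$ give $O((m+n^{9/5})\log n)$ time. Put
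\[
  \rho(G)=\min\{\alpha m,\ (nm)^{2/3},\ (m+n^{9/5})\log n\},
\]
and note that $\rho(G)=O(\min\{n^2,m^{4/3}\})$.

\begin{theorem}\label{thm:parent}
  Given any graph $G$, in $O(\rho(G))$ time and $O(m)$ space one can either conclude that $G$ is not $C_4$-dominated, or compute a parent map $p$ that equals $\pi$ if $G$ is $C_4$-dominated.
\end{theorem}

\begin{proof}
  The degeneracy of $G$ is within a factor $2$ of $\alpha$ and is computable in linear time~\cite{MB}. So we can select a term of $\rho(G)$ that is least up to a constant factor. For the first term, run Steps~\ref{st:forks}--\ref{st:check} of Algorithm~\ref{alg:rec}.

  For the other two terms, run Algorithm~\ref{alg:fast} with the corresponding $\Delta$. Abort if it attempts an undefined operation, or if it exceeds the time or space guaranteed for $C_4$-dominated inputs. If it finishes, check in linear time that its output is a parent map. An abort or a failed check shows that $G$ is not $C_4$-dominated.
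\end{proof}

There is no need to verify that $p=\pi$, because Theorem~\ref{thm:pieces}$(i)$ holds for every parent map. As a first application, we improve the $O(\alpha m)$ bound of~\cite[Section 4]{ES}.

\begin{corollary}\label{cor:C4}
  The $C_4$-dominated graphs with no triangles can be recognized in $O(n+\min\{n^2,\alpha m,m^{4/3}\})$ time and $O(n+m)$ space.
\end{corollary}

\begin{proof}
  Apply Theorem~\ref{thm:parent}. If it returns $p$, then by Theorem~\ref{thm:pieces} the graph is in the class exactly when $G_p$ has girth at least $5$. This can be tested in $O(n^2)$ time as in Lemma~\ref{lem:n2}, with probes that are one level shallower. It can also be tested in $O(\alpha m)$ time by Theorem~\ref{thm:CN}.

  For the last bound, compute the degeneracy $\delta$ of $G_p$ (cf.~\cite{AYZ}). A graph of girth at least $5$ and minimum degree $\delta$ has more than $\delta^2$ vertices, hence more than $\delta^3/2$ edges. So we reject if $\delta^3\ge 2m$. Otherwise $G_p$ has arboricity at most $\delta=O(m^{1/3})$, and Theorem~\ref{thm:CN} applies.
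\end{proof}

\section{Equivalence with the girth test}\label{sec:equiv}

Theorems~\ref{thm:pieces} and~\ref{thm:parent} already reduce recognition to a girth test on a graph with $m$ edges. That graph may have $2m$ vertices, however, so the reduction does not preserve bounds in terms of $n$. We repair this with the heavy-child device of Sleator and Tarjan~\cite{ST}.

Given a parent map $p$, choose in each nonempty class $V_q$ with $q\ne\bot$ one \emph{main} vertex, having the largest number of descendants. The \emph{level} of $v$ is the number of vertices among its ancestors that are neither roots nor main. Such an ancestor has fewer than half as many descendants as its parent, so levels are at most $\log_2 n$. Let $A_i$ be the set of vertices of level $i$ that are neither main nor chain vertices.

\begin{algorithm}
  \caption{Reduction to the girth test.}\label{alg:red}
  \Input{a graph $G$.}
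  \Output{a rejection, or a graph $G'$.}
  \begin{Steps}
    \item Apply Theorem~\ref{thm:parent}. Reject if it does not return a parent map $p$.
    \item Reject if some chain vertex has two neighbors in the same class of $p$.
    \item Probe each piece of $p$ from its main vertices, and reject if a probe succeeds.
    \item Output the disjoint union $G'$ of the graphs $G[A_i,A_j]$, for $i\le j$.
  \end{Steps}
\end{algorithm}

\begin{theorem}\label{thm:reduction}
  Algorithm~\ref{alg:red} takes $O(\rho(G))$ time and $O(m)$ space. If it rejects, $G$ is not hereditary biclique-Helly. Otherwise $G'$ has at most $n(1+\log_2n)$ vertices and at most $m$ edges, and $G$ is hereditary biclique-Helly if and only if $G'$ has girth at least $7$.
\end{theorem}

\begin{proof}
  A piece contains at most two main vertices, so Steps 2--4 take linear time. Each edge of $G$ occurs at most once in $G'$, and each vertex at most $1+\log_2 n$ times.

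  Suppose that $G$ is hereditary biclique-Helly. Then $p=\pi$, its classes are antichains, and its pieces have no short cycles. So the algorithm does not reject. We claim that every $A_i$ is an antichain. Let $u\in A_i$ and $u\prec v$. The vertices that dominate $u$ are adjacent to both members of a fork of $u$, so they form a chain. Hence $v$ is a proper ancestor of $u$. Since $u$ is neither a root nor main, $v$ has smaller level than $u$, which proves the claim. By Lemmas~\ref{lem:undom} and~\ref{lem:local}, $G'$ has no short cycle.

  Suppose now that $G$ is not hereditary biclique-Helly and is not rejected. By Theorem~\ref{thm:pieces}$(i)$, some piece has a short cycle. After Step~2, a chain vertex has degree at most $1$ in every piece, so it is not on this cycle. After Step~3, no main vertex is on the cycle either. The non-main vertices of a class all have the same level. Therefore the cycle lies in some $G[A_i,A_j]$.
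\end{proof}

The reductions in the other direction are elementary. The second is the folklore reduction from triangles to $6$-cycles (cf.~\cite{DKS}).

\begin{proposition}\label{prop:converse}
  Let $H$ be any graph.
  \begin{enumerate}[$(i)$]
    \item The graph obtained by attaching a pendant vertex to each vertex of $H$ is hereditary biclique-Helly if and only if $H$ has girth at least $7$.
    \item The graph obtained by subdividing each edge of $H$ once has arboricity at most $2$ and girth at least $6$. It is hereditary biclique-Helly if and only if $H$ is triangle-free.
  \end{enumerate}
\end{proposition}

\begin{proof}
  In $(i)$, the vertices of $H$ become pairwise incomparable and no new cycle appears, so Lemma~\ref{lem:undom} applies. In $(ii)$, the new graph is $2$-degenerate. Its short cycles are the subdivided triangles of $H$, and these are induced $6$-cycles.
\end{proof}

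\begin{theorem}\label{thm:equiv}
  \begin{enumerate}[$(i)$]
    \item For each $\gamma\ge4/3$, hereditary biclique-Helly graphs can be recognized in $O(n+m^\gamma)$ time if and only if the girth test can be solved in $O(n+m^\gamma)$ time.
    \item They can be recognized in $O(m\log n+n^{2-\eps})$ time for some $\eps>0$ if and only if the girth test can be solved in $O(m\log n+n^{2-\eps'})$ time for some $\eps'>0$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Both ``only if'' statements follow from Proposition~\ref{prop:converse}$(i)$, after deleting isolated vertices. For the converses, apply Theorem~\ref{thm:reduction}. In $(i)$, use $\rho(G)=O(m^{4/3})$. In $(ii)$, the total time is $O((m+n^{9/5})\log n+(n\log n)^{2-\eps'})$.
\end{proof}

Proposition~\ref{prop:converse}$(ii)$ gives the lower bounds announced in the introduction. Recognition in $O(m^\gamma)$ time, even just for $\alpha\le2$, yields triangle detection in $O(m^\gamma)$ time on all graphs. The Boolean matrix multiplication conjecture states that no combinatorial algorithm multiplies $n\times n$ Boolean matrices in $O(n^{3-\eps})$ time. (As usual, ``combinatorial'' is an informal term that excludes fast algebraic matrix multiplication.) Vassilevska Williams and Williams proved that the conjecture is equivalent to the same statement for triangle detection~\cite{VW}. Under the conjecture, then, no combinatorial recognition algorithm runs in $O(m^{3/2-\eps})$ time.

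The subdivided graphs are $C_4$-dominated and triangle-free. Hence finding an induced $C_6$ in that class in $O(\alpha m)$ time, as asked in~\cite[Section 7]{ES}, would detect triangles in linear time. The best known bound for triangles is $m^{2\omega/(\omega+1)+o(1)}$~\cite{AYZ}, where $\omega\ge2$ is the exponent of matrix multiplication. Its exponent is at least $4/3$, so the restriction on $\gamma$ in Theorem~\ref{thm:equiv} matters only if that bound can be beaten.

For bounded arboricity, recognition attains the triangle bound. In such graphs, Alon, Yuster, and Zwick find cycles of length at most $5$ in $O(m)$ time and $6$-cycles in $m^{2\omega/(\omega+1)+o(1)}$ time~\cite{AYZ}. It suffices to use their algorithms in Step~\ref{st:girth} of Algorithm~\ref{alg:rec}.

\section{Maximal bicliques of $C_4$-dominated graphs with no triangles}\label{sec:bicliques}

In this section $G$ is $C_4$-dominated and triangle-free. As in~\cite[Section 6]{ES}, we assume that it has no twins, that is, no two vertices with the same neighborhood. Let $D(v)$ be the set of vertices that dominate $v$, including $v$. Egu\'ia and Soulignac proved that the maximal bicliques of $G$ are exactly the sets $B(v)=N(v)\cup D(v)$~\cite[Theorem 6.1]{ES}. They list them in $O(n^2+\alpha m)$ time and $O(\alpha m)$ space. They asked whether linear space suffices, and whether $\sum_v|B(v)|=O(\alpha m)$. Both answers are positive.

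\begin{theorem}\label{thm:bicliques}
  We have $\sum_v|B(v)|\le 4m+4\alpha n$, and the maximal bicliques of $G$ can be listed without repetitions in $O(\min\{n^2,\alpha m\})$ time and $O(m)$ space.
\end{theorem}

\begin{proof}
  If $v$ is a chain vertex, then $D(v)=N(\min N(v))$ by Lemma~\ref{lem:pi}. Two chain vertices with the same least neighbor would dominate each other and so be twins. Hence the chain vertices contribute at most $2m$ to $\sum_v|D(v)|$.

  If $v$ has a fork, then $D(v)$ is a chain $v=v_1\prec\dots\prec v_t$, so it consists of the ancestors of $v$ under $\pi$, other than $\bot$. Choose $u_1\in N(v_1)$, and $u_i\in N(v_i)\setminus N(v_{i-1})$ for $1<i\le t$. The $u_i$ are distinct. They lie outside $D(v)$, because they are adjacent to $v_t$. Since $u_i$ is adjacent to $v_j$ for all $j\ge i$, these $2t$ vertices span at least $t(t+1)/2$ edges. Thus $t(t+1)/2\le\alpha(2t-1)$, and $t<4\alpha$. Adding $\sum_v d(v)=2m$ proves the inequality.

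  Compute $\pi$ by Lemmas~\ref{lem:pi}--\ref{lem:nu}. By the descriptions above, each $D(v)$ can then be listed in $O(|D(v)|)$ time with no further storage. Repetitions are detected as in~\cite[Lemma 6.3]{ES}. For $v\neq w$, the equality $B(v)=B(w)$ means that $N(v)=D(w)$ and $N(w)=D(v)$. Adjacent vertices always satisfy $D(w)\subseteq N(v)$ and $D(v)\subseteq N(w)$. So equality holds exactly when $v$ and $w$ are adjacent, $d(v)=|D(w)|$, and $d(w)=|D(v)|$. We output $B(v)$ unless some neighbor $w>v$ satisfies these conditions. The time bound follows because $\alpha n=O(\min\{n^2,\alpha m\})$.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:remarks}

We have recognized hereditary biclique-Helly graphs within the best time bound known for the girth test, and Theorem~\ref{thm:equiv} shows that polynomial improvements transfer between the two problems. We have not determined the complexity of the girth test itself. The lower bound of $m^{3/2-o(1)}$ is conditional, it concerns combinatorial algorithms, and it uses graphs with $m=O(n)$. The two terms of our upper bound meet at $m=\Theta(n^{4/3})$. Is the girth test solvable in $O(n^{2-\eps})$ time at that density? Yuster and Zwick suggested a negative answer for the closely related problem of finding an even cycle of fixed length~\cite{YZ}.

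A second question is whether the reduction of Theorem~\ref{thm:reduction} can be made to run in near-linear time for all densities. It already does so when $m\ge n^{9/5}$, or when the arboricity is polylogarithmic. The only step that is not linear is the computation of the values $\nu(x)$, which amounts to one set intersection for each vertex. Can the girth test be used to answer these queries, or to avoid them?

\end{document}
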